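\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{An elementary proof of the structure theorem\\ for Helmholtz partial balayage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gardiner and Sj\"odin recently determined the structure of partial balayage
for the Helmholtz equation, and bounded from below the first eigenvalue of the
set where the sweeping takes place. We give short proofs of both results
without Kato's inequality, the singularity of harmonic measure, or a maximum
principle for the Helmholtz operator. As applications we confirm their
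conjecture on the size of this set and recover their Hele-Shaw type law.
\end{abstract}

\section{Introduction}

Partial balayage, as developed by Gustafsson and Sakai \cite{GuSa} (see also
\cite{GS09}), spreads out a compactly supported positive measure $\mu$ on
$\R^N$ ($N\ge2$) until it is dominated by Lebesgue measure $m$, while leaving
its potential unchanged near infinity. The resulting measure equals $m$ on the
open set where the potential has decreased, and equals $\mu$ elsewhere. This
structure formula underlies the applications to quadrature domains and
Hele-Shaw flow.

Kow, Larson, Salo and Shahgholian \cite{KLSS} adapted the construction to the
Helmholtz operator
\[
L=\Delta+k^2\qquad(k>0),
\]
for bounded densities supported in a small ball. Gardiner and Sj\"odin
\cite{GS} removed these restrictions, and their approach has since been used
for multi-phase problems \cite{KS}. Our aim is to give a simpler proof of
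their structure theorem and of the eigenvalue bound that accompanies it.

Let $\Psi_k(x)=-\frac14\bigl(k/(2\pi|x|)\bigr)^{\alpha}Y_\alpha(k|x|)$, where
$\alpha=(N-2)/2$ and $Y_\alpha$ is the Bessel function of the second kind. This
function satisfies $-L\Psi_k=\delta_0$, is bounded below, and tends to
$+\infty$ at $0$. We write $U_k^\mu=\Psi_k*\mu$ and
\[
\cF_k(\mu)=\{v\in\mathcal D'(\R^N): -Lv\le1,\ v\le U_k^\mu,\
v=U_k^\mu\text{ outside a bounded set}\}.
\]
When this family is non-empty it has a largest member $V_k^\mu$, and the
$k$\emph{-partial balayage} of $\mu$ is $\cB_k(\mu)=-LV_k^\mu$. As in
\cite{GS}, $V_k^\mu$ is represented by the upper semicontinuous function
$U_k^{\cB_k(\mu)}$, and $\omega_k(\mu)$ denotes the open set
$\{V_k^\mu<U_k^\mu\}$. (Lemma \ref{least} justifies these definitions.) The
main result is Theorem 1.1 of \cite{GS}.

\begin{theorem}\label{T1}
Whenever $\cF_k(\mu)$ is non-empty,
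\[
\cB_k(\mu)=m|_{\omega_k(\mu)}+\mu|_{\omega_k(\mu)^c}\le m .
\]
\end{theorem}

For a bounded open set $W$, let $\lambda_1(W)$ be the largest $\lambda$ for
which $\Delta p+\lambda p\le0$ has a positive lower semicontinuous solution on
$W$. The companion result is Theorem 1.2 of \cite{GS}.

\begin{theorem}\label{T2}
Whenever $\cF_k(\mu)$ and $\omega_k(\mu)$ are non-empty,
$\lambda_1(\omega_k(\mu))\ge k^2$.
\end{theorem}

The proof of Theorem \ref{T1} in \cite{GS} uses Poisson modification for $L$,
Kato's inequality for measures \cite{BP}, and the singularity of harmonic
measure with respect to $m$ \cite{Bou}. The last ingredient could be replaced
by a theorem of Ambrosio, Ponce and Rodiac \cite{APR} on level sets, but that
rests on Calder\'on--Zygmund theory. Theorem \ref{T2} is then deduced in
\cite{GS} by iterated balayage, a characterization of the maximum principle
for $L$, and approximation of $\mu$ by $t\mu$.

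We use instead two observations about $u=U_k^\mu-V_k^\mu$. First, the means of
$u$ grow at most quadratically about any of its zeros. Testing against a
cut-off function then shows that $\Delta u$ carries no mass on $\{u=0\}$; the
singular and absolutely continuous parts need no separate treatment. Second,
$u$ is a least supersolution, and this limits what can be subtracted from it on
$\{u>0\}$. Subtracting a local potential completes the proof of Theorem
\ref{T1}, and subtracting an eigenfunction proves Theorem \ref{T2}.

These devices have familiar antecedents. Quadratic growth is basic to the
obstacle problem \cite{Caf}. Growth estimates are paired with cut-off
functions in the approximation technique of Ahlfors, Bers and Sakai (see
Section 2 of \cite{KLSS}). Subtracting an eigenfunction is the usual way to
show that minimal solutions of semilinear equations are stable (see
\cite{Rad}).

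The same methods lead to the evolution result, Theorem 1.5, of \cite{GS}. For
a bounded domain $W$ with $\lambda_1(W)>k^2$ and a point $z\in W$, let
$\nu^W_{k,z}$ denote the $k$\emph{-harmonic measure} of \cite{GS}. We use only
its defining property: it is carried by $\partial W$, and
$U_k^{\delta_z}-U_k^{\nu^W_{k,z}}$ is nonnegative and vanishes on $W^c$ outside
a polar subset of $\partial W$.

\begin{theorem}\label{T3}
Suppose that $z\in\Omega\subset\overline\Omega\subset D$, where $\Omega,D$ are
bounded domains and $\lambda_1(D)\ge k^2$. Put $\mu_t=t\delta_z+m|_\Omega$.
Then $\{t>0:\cF_k(\mu_t)\ne\emptyset\}=(0,T]$ for some $T\in(0,\infty)$, and
the sets $\omega_t=\omega_k(\mu_t)$ satisfy

\noindent(a) $\Omega\subset\omega_t$ for $0<t\le T$;

\noindent(b) $\omega_t\nearrow\omega_s$ as $t\nearrow s$, for $0<s\le T$;

\noindent(c) $\omega_{t+\eps}=\omega_k\bigl(m|_{\omega_t}+\eps\nu^{\omega_t}_{k,z}\bigr)$
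for $0<t<t+\eps\le T$.
\end{theorem}

Section \ref{PT} contains the cut-off argument. Theorems \ref{T1} and \ref{T2}
are proved in Section \ref{PB}, in the weighted form considered in \cite{GS}.
Section \ref{HS}, which is not needed for them, proves a uniform bound
conjectured in \cite{GS} and deduces Theorem \ref{T3}, again with a weight.

\section{Potential theory for the Laplacian}\label{PT}

We identify a function $f$ with the measure $fm$, write $B_r(x)$ for an open
ball, and put $B_r=B_r(0)$. The letter $C$ denotes a positive constant that
may change from line to line.

Let $\cQ$ be the class of functions $f:\R^N\to(-\infty,\infty]$ such that
$f-C|x|^2$ is superharmonic for some $C$. We need the following textbook facts
(see Chapters 3 and 4 of \cite{AG}). A distribution whose Laplacian is bounded
above by a constant has a unique representative in $\cQ$, and this is
superharmonic on any open set where the Laplacian is nonpositive. Members of
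$\cQ$ are lower semicontinuous, locally integrable, and equal at every point to
the limit of their means over shrinking balls. The \emph{convergence theorem}
says that, if a family of superharmonic functions is locally uniformly bounded
below, then its infimum agrees almost everywhere with a superharmonic function.

Since $\Delta\Psi_k\le-k^2\Psi_k\le C$, the class $\cQ$ contains $\Psi_k$, and
hence $U_k^\mu$.

\begin{lemma}\label{zero}
Let $f\in\cQ$ satisfy $f\ge0$ and $\Delta f\le c$, where $c>0$. Then
\begin{equation}\label{growth}
\int_{B_r(z)}f\,dm\le cr^2m(B_r)\qquad\text{if }f(z)=0\text{ and }r>0,
\end{equation}
and the restriction of the signed measure $\Delta f$ to $\{f=0\}$ is zero.
\end{lemma}

\begin{proof}
The function $f-c|\cdot-z|^2/(2N)$ is superharmonic and vanishes at $z$, so the
mean value inequality gives (\ref{growth}).

Let $K$ be a non-empty compact subset of $\{f=0\}$, let
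$d=\operatorname{dist}(\cdot,K)$, and put
\[
A_r=\{r\le d\le3r\},\qquad E_r=\{0<d<4r\}.
\]
If $x\in A_r$, then $B_r(x)\subset E_r$. If $y\in E_r$, then
$B_r(y)\subset B_{5r}(z)$ for some $z\in K$. Fubini's theorem and
(\ref{growth}) therefore give
\[
\int_{A_r}f\,dm\le\frac1{m(B_r)}\int_{E_r}\Bigl(\int_{B_r(y)}f\,dm\Bigr)dm(y)
\le Cr^2m(E_r).
\]
Let $\zeta_r$ be the convolution of $\chi_{\{d<2r\}}$ with a standard mollifier
supported in $B_r$. Then $\zeta_r=1$ on $\{d<r\}$, $\zeta_r=0$ on $\{d>3r\}$,
and $|\Delta\zeta_r|\le Cr^{-2}\chi_{A_r}$. Hence
\[
\Bigl|\int\zeta_r\,d(\Delta f)\Bigr|=\Bigl|\int f\,\Delta\zeta_r\,dm\Bigr|
\le Cm(E_r).
\]
As $r\to0$ the bounded sets $E_r$ decrease to the empty set, and
$\zeta_r\to\chi_K$ boundedly. Thus $(\Delta f)(K)=0$, and the result follows by
inner regularity.
\end{proof}

We also recall the basic facts about first eigenfunctions (see Chapter 8 of
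\cite{GT}). For a bounded domain $W$ let
\[
\lambda^*(W)=\inf\Bigl\{\int|\nabla\phi|^2dm:\ \phi\in C_c^\infty(W),\
\int\phi^2dm=1\Bigr\}.
\]
There is a bounded, smooth, positive function $h_W\in H_0^1(W)$ with
$-\Delta h_W=\lambda^*(W)h_W$ on $W$. If $\partial W$ is smooth, then $h_W$ is
smooth on $\overline W$ and vanishes on $\partial W$.

\section{Partial balayage}\label{PB}

Let $\rho$ be measurable, with $0<\rho\le c$ for some constant $c$. We define
$\cF_k^\rho(\mu)$, $V_{k,\rho}^\mu$, $\cB_k^\rho(\mu)$ and $\omega_k^\rho(\mu)$
as before, with the condition $-Lv\le\rho$ in place of $-Lv\le1$. The
substitution $w=U_k^\mu-v$ transforms $\cF_k^\rho(\mu)$ into
\[
\cS(\mu)=\{w\in\mathcal D'(\R^N):\ w\ge0,\ Lw\le\rho-\mu,\ \supp w
\text{ is compact}\}.
\]
Each $w\in\cS(\mu)$ satisfies $\Delta w\le c$, and we use its representative in
$\cQ$. Throughout this section we assume that $\cS(\mu)\ne\emptyset$, and write
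$\cB=\cB_k^\rho(\mu)$ and $\omega=\omega_k^\rho(\mu)$. The first lemma is the
routine check that these objects are well defined.

\begin{lemma}\label{least}
The family $\cS(\mu)$ has a least member $u$. Further, $\cB=\mu+Lu$, the upper
semicontinuous function $U_k^{\cB}$ represents $V_{k,\rho}^\mu$, and
$\omega=\{u>0\}$.
\end{lemma}

\begin{proof}
By the convergence theorem, applied to the functions $w-c|x|^2/(2N)$, the
infimum of $\cS(\mu)$ agrees almost everywhere with some $u\in\cQ$. This
function is nonnegative and has compact support. Given a ball $B$, take a
classical potential $p\in\cQ$ with $-\Delta p=\mu+k^2u-\rho|_B$. Each
$w\in\cS(\mu)$ satisfies $\Delta w\le\Delta p$ on $B$, so $w=p+s_w$ there, with
$s_w$ superharmonic. The functions $s_w$ dominate the ball means of $-p$, and so
are locally uniformly bounded below. The convergence theorem now gives
$\Delta(u-p)\le0$ on $B$. As $B$ is arbitrary, $u\in\cS(\mu)$.

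Thus $\cB=\mu+Lu\le\rho$ is a compactly supported signed measure. Since
$\cB^+\le c$, the function $U_k^{\cB^+}$ is continuous, and so $U_k^{\cB}$ is
upper semicontinuous. Finally, $u=-\Psi_k*Lu$, so
$u+U_k^{\cB^+}=U_k^{\mu+\cB^-}$ almost everywhere. Both sides lie in $\cQ$,
whence $u=U_k^\mu-U_k^{\cB}$ everywhere.
\end{proof}

We now introduce the positive measure
\[
\gamma=\rho-\cB=\rho-\mu-Lu .
\]
The minimality of $u$ will be used in the following form.

\begin{lemma}\label{sub}
Let $\psi$ be an integrable function with compact support in $\omega$. If
$0\le\psi\le u+C$ almost everywhere and $-L\psi\le\gamma$, then $\psi=0$ almost
everywhere.
\end{lemma}

\begin{proof}
By lower semicontinuity $u$ has a positive lower bound on $\supp\psi$, so
$\eps\psi\le u$ for some $\eps\in(0,1)$. Also
$L(u-\eps\psi)\le Lu+\gamma=\rho-\mu$. Hence $u-\eps\psi\in\cS(\mu)$, and so
$u-\eps\psi\ge u$.
\end{proof}

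Let $\Omega_k^\rho(\mu)$ be the largest open set on which $\cB=\rho$. The next
result is Theorem 3.2 of \cite{GS}, and contains Theorem \ref{T1}.

\begin{theorem}[Structure Theorem]\label{structure}
With $\Omega=\Omega_k^\rho(\mu)$, we have $\omega\subset\Omega$ and
\[
\cB=\rho|_\omega+\mu|_{\omega^c}=\rho|_\Omega+\mu|_{\Omega^c}\le\rho .
\]
If $\mu(\omega^c)=0$, then $m(\Omega\setminus\omega)=0$.
\end{theorem}

\begin{proof}
By Lemma \ref{zero} the measure $Lu=\Delta u+k^2u$ vanishes on $\{u=0\}$. Thus
$\cB=\mu$ on $\omega^c$.

Now suppose that $\overline{B_{2r}(x)}\subset\omega$. Let $g$ be the classical
Green function of $B_r$ with pole at $0$, extended by zero, so that $g\ge0$ and
$-\Delta g\le\delta_0$ on $\R^N$. The function $\psi=g*(\gamma|_{B_r(x)})$ is
nonnegative, has compact support in $\omega$, and satisfies
$-L\psi\le-\Delta\psi\le\gamma$. Since $\gamma\le c-\Delta u$, we also have
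\[
\psi\le g*(c-\Delta u)=C+(-\Delta g)*u\le C+u .
\]
Lemma \ref{sub} gives $\psi=0$, whence $\gamma(B_r(x))=0$. Thus $\cB=\rho$ on
$\omega$.

This proves the first formula and shows that $\omega\subset\Omega$. The second
formula follows, since $\Omega^c\subset\omega^c$. Finally, $\rho=\cB=\mu$ on
$\Omega\setminus\omega$, which gives the last assertion.
\end{proof}

The next result contains Theorem \ref{T2}. Its proof is independent of the
Structure Theorem.

\begin{theorem}\label{eigen}
If $\omega\ne\emptyset$, then $\lambda_1(\omega)\ge k^2$ and
\begin{equation}\label{stable}
\int\bigl(|\nabla\phi|^2-k^2\phi^2\bigr)\,dm\ge0\qquad(\phi\in H_0^1(\omega)).
\end{equation}
\end{theorem}

\begin{proof}
Let $D$ be a smoothly bounded domain with $\overline D\subset\omega$, and
extend $h=h_D$ by zero. Its outward normal derivative is nonpositive, so
Green's formula gives
\[
Lh\ge(k^2-\lambda^*(D))h\quad\text{on }\R^N .
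\]
If $\lambda^*(D)\le k^2$, then $-Lh\le0\le\gamma$, and Lemma \ref{sub} forces
$h=0$, which is false. Thus $\lambda^*(D)>k^2$.

Any compact subset of a component $W$ of $\omega$ lies in such a domain $D$, so
$\lambda^*(W)\ge k^2$. Summing over the components gives (\ref{stable}). The
function $p$ that equals $h_W$ on each component $W$ is positive and satisfies
$Lp\le0$ on $\omega$, so $\lambda_1(\omega)\ge k^2$.
\end{proof}

\section{A uniform bound and a Hele-Shaw type law}\label{HS}

From now on we assume, as in \cite{GS}, that $c^{-1}\le\rho\le c$. The
following bound is conjectured at the end of Section 3 of that paper, where the
case of constant $\rho$ is treated by moving planes. We combine a weighted
energy estimate, in the manner of Agmon \cite{Ag}, with the standard
nondegeneracy argument for the obstacle problem \cite{Caf}.

\begin{theorem}\label{bound}
For each $a>0$ there is a number $R=R(N,k,c,a)$ such that
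$\omega_k^\rho(\mu)\subset B_R$ whenever $\supp\mu\subset B_a$ and
$\cF_k^\rho(\mu)\ne\emptyset$.
\end{theorem}

\begin{proof}
All constants here depend only on $N,k,c,a$. By (\ref{stable}) and scaling,
there is a radius $r_0$ such that every ball of that radius contains a zero of
$u$. Hence $\int_{B_1(x)}u\,dm\le C$ for all $x$, by (\ref{growth}). Outside
$\supp\mu$ we have $Lu=\rho|_\omega$, so $u$ is $C^1$ there and
$(y,t)\mapsto e^{kt}u(y)$ is subharmonic. Therefore
\begin{equation}\label{sup}
u(x)\le C\int_{B_1(x)}u\,dm\le M\qquad(|x|\ge a+1)
\end{equation}
for some constant $M$.

Let $\zeta(x)=(|x|-a-1)^+$. The function $u\zeta$ is Lipschitz and vanishes
outside $\omega$, so it belongs to $H_0^1(\omega)$. By (\ref{stable}) and
integration by parts,
\[
0\le\int\bigl(|\nabla(u\zeta)|^2-k^2u^2\zeta^2\bigr)dm
=\int\bigl(u^2|\nabla\zeta|^2-\rho u\zeta^2\bigr)dm
\le\int u\,(M-\zeta^2/c)\,dm .
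\]
Outside a fixed ball we have $M\le\zeta^2/(2c)$, and the integral of $u$ over
that ball is at most $C$. Thus $\int u\zeta^2dm\le C$, and (\ref{sup}) gives
$u(x)\le C(|x|-a-2)^{-2}$ for $|x|>a+2$.

Choose $R>a+3$ so that $u(x)\le\min\{1/(2ck^2),1/(4Nc)\}$ for $|x|\ge R-1$. If
there were a point $x\in\omega\setminus B_R$, then $u-|\cdot-x|^2/(4Nc)$ would
be subharmonic on $\omega\cap B_1(x)$, positive at $x$, and nonpositive on the
boundary of that set. This is impossible.
\end{proof}

\begin{theorem}
Theorem \ref{T3} holds with $\rho$, $\cF_k^\rho$, $\omega_k^\rho$ in place of
$m$, $\cF_k$, $\omega_k$.
\end{theorem}

\begin{proof}
Let $I=\{t>0:\cS(\mu_t)\ne\emptyset\}$, and let $u_t$ be the least member of
$\cS(\mu_t)$ for $t\in I$. Since $\lambda_1(D)\ge k^2$, mollification gives a
smooth positive function $p$ with $Lp\le0$ near $\overline\Omega$. On
multiplying $p$ by a constant we may assume that $p+U_k^{\delta_z}\ge0$ on a
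neighbourhood of $\overline\Omega$. Let $w=\zeta(p+U_k^{\delta_z})$, where
$\zeta\ge0$ is a test function on that neighbourhood which equals $1$ on
$\Omega$. Then $Lw\le C\chi_{\Omega^c}-\delta_z$, so $tw\in\cS(\mu_t)$ for small
$t$. As $\cS(\mu_t)$ decreases with $t$, the set $I$ is an interval with left
endpoint $0$, and $u_t$ increases with $t$.

On $\Omega$ we have $u_t\ge0$ and $-\Delta u_t\ge t\delta_z$, so (a) follows from
the classical minimum principle. The Structure Theorem now reads
\begin{equation}\label{ut}
Lu_t=\rho|_{\omega_t\setminus\Omega}-t\delta_z .
\end{equation}
Integrating this and using Theorem \ref{bound}, we obtain
$t+k^2\int u_t\,dm\le c\,m(B_R)$. Hence $T=\sup I$ is finite, and for $0<s\le T$
the increasing limit $\lim_{t\nearrow s}u_t$ belongs to $\cQ$ and to
$\cS(\mu_s)$. Thus $s\in I$ and the limit equals $u_s$. This proves that
$I=(0,T]$, and also (b).

To prove (c), let $W=\omega_t$ and $W'=\omega_{t+\eps}$. The set $W$ is
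connected. Indeed, if $O$ were a component not containing $\Omega$, then
$\phi=u_t\chi_O$ would give the left side of (\ref{stable}) the value
$-\int_O\rho u_t\,dm<0$, by (\ref{ut}).

Let $v\in\cQ$ represent $u_{t+\eps}-u_t$, so that $v\ge0$ and
$Lv=\rho|_{W'\setminus W}-\eps\delta_z$. Write $\lambda=\lambda^*(W)$ and
$h=h_W$, and let $G$ be the classical Green operator of $W$, so that
$h=\lambda Gh$. The Riesz decomposition gives $v\ge G(k^2v+\eps\delta_z)$ on
$W$, and integration against $\lambda h$ yields
\[
(\lambda-k^2)\int_Whv\,dm\ge\eps h(z)>0 .
\]
Thus $\lambda_1(W)\ge\lambda>k^2$, and $\eta=\nu^W_{k,z}$ is defined.

The same calculation gives the maximum principle that we need (cf.\
\cite{BNV}). Suppose that $Ls=0$ on an open set $O\subset W$, that $s$ is
bounded above, and that $\limsup s\le0$ on $\partial O$ outside a polar set.
The classical maximum principle gives $s^+\le k^2G(s^+|_O)$ on $O$. Hence
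$\lambda\int_Ohs^+dm\le k^2\int_Ohs^+dm$, and so $s\le0$.

The function $\Gamma=U_k^{\delta_z}-U_k^\eta$ is upper semicontinuous and
bounded away from $z$. This principle therefore applies to $\eps\Gamma-v$ on
$W$, the singularity at $z$ being removable. It follows that
$u'=v-\eps\Gamma$ is nonnegative almost everywhere on $\R^N$. With
$\mu'=\rho|_W+\eps\eta$ we have
\begin{equation}\label{uprime}
Lu'=\rho|_{W'\setminus W}-\eps\eta,\qquad
L(u_t+\eps\Gamma)=\mu'-\mu_{t+\eps}.
\end{equation}
The first equation shows that $u'\in\cS(\mu')$. The second shows that adding
$u_t+\eps\Gamma$ maps $\cS(\mu')$ into $\cS(\mu_{t+\eps})$, so $u'$ is the least
member of $\cS(\mu')$. Taking its representative in $\cQ$ and passing to limits
of ball means, we see that
\[
u_{t+\eps}=u_t+\eps\Gamma+u'\quad\text{everywhere}.
\]
Thus (c) will follow once we know that $u'>0$ on $W\cup\{\Gamma>0\}$.

If the superharmonic function $u'|_W$ had a zero, then $u'$ would vanish on $W$,
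and hence on $\overline W$ by lower semicontinuity. Then
$u_{t+\eps}=\eps\Gamma$ on $\partial W$, so $m(W'\cap\partial W)=0$, and Lemma
\ref{zero} and (\ref{uprime}) would give $\eta=0$. This is impossible, because
integrating $L\Gamma=\eta-\delta_z$ shows that $\eta$ has mass at least $1$.
Hence $u'>0$ on $W$.

Finally, take a closed ball $B\subset W$ centred at $z$, and $b>0$ such that
$b\Gamma\le u'$ on $\partial B$. The maximum principle extends this inequality
to $W\setminus B$. It therefore holds almost everywhere outside $B$, and so
everywhere outside $B$ by taking ball means. Hence $u'>0$ on $\{\Gamma>0\}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag} S. Agmon, \emph{Lectures on exponential decay of solutions of
second-order elliptic equations}, Princeton University Press, 1982.

\bibitem{APR} L. Ambrosio, A. C. Ponce and R. Rodiac, Critical weak-$L^p$
differentiability of singular integrals, arXiv:1810.03924.

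\bibitem{AG} D. H. Armitage and S. J. Gardiner, \emph{Classical potential
theory}, Springer, London, 2001.

\bibitem{BNV} H. Berestycki, L. Nirenberg and S. R. S. Varadhan, The principal
eigenvalue and maximum principle for second-order elliptic operators in general
domains, \emph{Comm. Pure Appl. Math.} 47 (1994), 47--92.

\bibitem{Bou} J. Bourgain, On the Hausdorff dimension of harmonic measure in
higher dimension, \emph{Invent. Math.} 87 (1987), 477--483.

\bibitem{BP} H. Brezis and A. C. Ponce, Kato's inequality when $\Delta u$ is a
measure, \emph{C. R. Math. Acad. Sci. Paris} 338 (2004), 599--604.

\bibitem{Caf} L. A. Caffarelli, The obstacle problem revisited, \emph{J. Fourier
Anal. Appl.} 4 (1998), 383--402.

\bibitem{GS09} S. J. Gardiner and T. Sj\"odin, Partial balayage and the exterior
inverse problem of potential theory, in \emph{Potential theory and stochastics
in Albac}, Theta, Bucharest, 2009, 111--123.

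\bibitem{GS} S. J. Gardiner and T. Sj\"odin, Partial balayage for the Helmholtz
equation, arXiv:2404.05552.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential
equations of second order}, Springer, Berlin, 2001.

\bibitem{GuSa} B. Gustafsson and M. Sakai, Properties of some balayage
operators, with applications to quadrature domains and moving boundary
problems, \emph{Nonlinear Anal.} 22 (1994), 1221--1245.

\bibitem{KLSS} P.-Z. Kow, S. Larson, M. Salo and H. Shahgholian, Quadrature
domains for the Helmholtz equation with applications to non-scattering
phenomena, \emph{Potential Anal.} 60 (2024), 387--424.

\bibitem{KS} P.-Z. Kow and H. Shahgholian, Multi-phase $k$-quadrature domains
and applications to acoustic waves and magnetic fields, arXiv:2401.13279.

\bibitem{Rad} V. R\u adulescu, Nonlinear partial differential equations of
elliptic type, arXiv:math/0502173.

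\end{thebibliography}

\end{document}
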